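# The limit of the p‑Poisson equation as p → 1 for data of arbitrary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** As $p\to1$, solutions of $-\Delta_pu_p=f$ collapse to zero when the data lie below a threshold and blow up when they lie above it. We determine where and how fast this happens. For data of any size, on any Lipschitz domain, with Dirichlet or Robin conditions, the functions $|u_p|^{p-2}u_p$ are precompact and their limits solve $-\operatorname{div}(|v|\,Dv/|Dv|)=f$. This problem has a unique solution for all nonnegative data and for generic sign‑changing data, and then the whole family converges. A smooth example shows that "generic" cannot be dropped. At the threshold we prove that $u_p$ itself converges strongly in $W^{1,1}$, and we identify the limit.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded connected Lipschitz domain and let $f\in L^{N,\infty}(\Omega)$. Consider $-\Delta_pu_p=f$ in $\Omega$ with one of the boundary conditions

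$$
\text{(R)}\quad |\nabla u_p|^{p-2}\nabla u_p\cdot\nu+\lambda|u_p|^{p-2}u_p=g,
\qquad\qquad \text{(D)}\quad u_p=0 .
$$

In case (R) we assume $\lambda,g\in L^\infty(\partial\Omega)$, $\lambda\ge0$, $\lambda\not\equiv0$, and put $V_p=W^{1,p}(\Omega)$. In case (D) we put $V_p=W^{1,p}_0(\Omega)$ and $\lambda=g=0$. Boundary integrals are taken with respect to $\mathcal H^{N-1}$.

Let $m$ be the measure on $\overline\Omega$ equal to $dx$ in $\Omega$ and to $\lambda\,d\mathcal H^{N-1}$ on $\partial\Omega$. Let $\mathcal D\varphi$ denote $\nabla\varphi$ in $\Omega$ and the trace of $\varphi$ on $\partial\Omega$. Then $u_p$ is the unique element of $V_p$ with

$$
\int|\mathcal Du_p|^{p-2}\mathcal Du_p\cdot\mathcal D\varphi\,dm=L(\varphi):=\int_\Omega f\varphi+\int_{\partial\Omega}g\varphi
\qquad(\varphi\in V_p).\tag{1}
$$

The expression $\|\varphi\|_*=\int|\mathcal D\varphi|\,dm$ is an equivalent norm on $V_1$, and

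$$M=\sup\{L(\varphi):\varphi\in V_1,\ \|\varphi\|_*\le1\}$$

is finite. Throughout, $1<p\le3/2$ and

$$\varepsilon=p-1,\qquad v_p=|u_p|^{p-2}u_p,\qquad z_p=|\nabla u_p|^{p-2}\nabla u_p .$$

We write $T_k(s)=\max(-k,\min(s,k))$ and $s_+=\max(s,0)$.

### Known results

The basic result is a trichotomy. If $M<1$, then $u_p\to0$. If $M=1$, a subsequence converges to a $BV$ function. If $M>1$, then $u_p$ blows up somewhere. For (D) this is due to Kawohl [K], Cicalese–Trombetti [CT] and Mercaldo–Segura de León–Trombetti [MST]. For (R) it is due to Della Pietra–Oliva–Segura de León [DOS]. The trichotomy identifies neither the blow‑up set, nor the local rate, nor the limit at the threshold. For $f\equiv1$ and (D), Bueno–Ercole [BE] proved that $\|u_p\|_\infty^{p-1}$ tends to the inverse of the Cheeger constant.

Pointwise asymptotics are known for positive $p$‑harmonic functions. Moser [Mo] and Kotschwar–Ni [KN] obtained the weak inverse mean curvature flow of Huisken–Ilmanen [HI] as a limit of $(1-p)\log u_p$. Benatti–Mari–Rigoli–Setti–Xu [BMRSX] proved this convergence for capacitary potentials in smooth bounded domains, the limit being Xu's flow with outer obstacle [X]. Chen–Lien [CL] approximate a given weak flow locally in the same way. For radial solutions of certain singular equations, subsequential limits of $u_p^{p-1}$ appear in [AA].

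### New results

The identity

$$z_p=|v_p|\Big(\frac{|\nabla v_p|}{\varepsilon|v_p|}\Big)^{\varepsilon}\frac{\nabla v_p}{|\nabla v_p|}$$

suggests that the limit equation is

$$-\operatorname{div}\Big(|v|\frac{Dv}{|Dv|}\Big)=f.\tag{2}$$

This is the stationary *transparent media equation*. Its parabolic and resolvent versions are well posed by [ACMM] and [GMP]. Existence and regularity for its Dirichlet problem are studied in [BOPS]. To my knowledge, neither its role as the limit of (1) nor the uniqueness statements below, which have no zero‑order term, were known.

We use Anzellotti's pairing $(z,D\varphi)$ and normal trace $[z,\nu]$, recalled in Section 2. If $W=v|v|\in BV(\Omega)$, the boundary trace of $v$ and its one‑sided approximate limits $v^\pm$ are defined through those of $W$. Off the jump set, $v^+=v^-$ holds $\mathcal H^{N-1}$‑a.e.

**Definition.** A function $v\in L^\infty(\Omega)$ *solves the limit problem* if $W=v|v|\in BV(\Omega)$ and there is $z\in L^\infty(\Omega;\mathbb R^N)$ such that:

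* **(a)** $-\operatorname{div}z=f$ and $|z|\le|v|$ a.e.
* **(b)** $|v^+|=|v^-|=:|v|^*$ holds $\mathcal H^{N-1}$‑a.e. in $\Omega$, and $(z,DW)=|v|^*|DW|$.
* **(c)** The outflow $\sigma=-[z,\nu]$ satisfies, a.e. on $\partial\Omega$,
$$\sigma=v\ \text{ in case (D)},\qquad \sigma=T_{|v|}(\lambda v-g)\ \text{ and }\ |g|\le(1+\lambda)|v|\ \text{ in case (R)}.$$

**Theorem 1.**

1. *The family $(v_p)$ is bounded in $L^\infty(\Omega)$. Every sequence $p\to1$ has a subsequence along which $v_p$ converges in $L^s(\Omega)$ for all $s<\infty$. Every such limit $v$ solves the limit problem, and $\|v\|_\infty=M$.*
2. *If $f\ge0$ and $g\ge0$, the limit problem has exactly one solution $v$. Hence the whole family $v_p$ converges to $v$. If also $f\in L^q_{\rm loc}(\Omega)$ for some $q>N$, then $v$ is continuous and the convergence is locally uniform.*
3. *Let $f,g$ have arbitrary signs, and let $f_0\in L^{N,\infty}(\Omega)$ be positive a.e. For all but countably many $t\in\mathbb R$, the limit problem with data $(f+tf_0,g)$ has exactly one solution, and the whole family converges to it.*
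4. *Exceptional data exist. There are $f\in C_c^\infty(B_1)$ and $p_k\to1$ such that, with $g=0$ and either boundary condition, $(-1)^ku_{p_k}\to+\infty$ uniformly on $B_{1/4}$.*

Under the hypotheses of the last sentence of part 2, this gives

$$u_p(x)=\big(v(x)+o(1)\big)^{1/(p-1)}\qquad\text{for every }x\in\Omega .$$

In general, whenever $v_p\to v$, we have $u_p\to\pm\infty$ in measure on $\{\pm v>1\}$ and $u_p\to0$ in measure on $\{|v|<1\}$. The classical threshold is the identity $\|v\|_\infty=M$. In particular, blow‑up on the boundary alone, an alternative left open in [DOS], never occurs.

On $\{|v|=1\}$, Theorem 1 says only that the exponential rate is zero. Multiplying the data by $t>0$ multiplies $v$ by $t$, so this set is null for all but countably many amplitudes $t$. The next theorem settles the critical amplitude $M=1$.

**Theorem 2.** *Let $M\le1$, with no sign condition on the data. Put $\Phi(t)=t\log t-t+1$. Then the whole family $u_p$ converges strongly in $W^{1,1}(\Omega)$ to the unique minimizer $u$ of*

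$$\mathcal E(w)=\int\Phi(|\mathcal Dw|)\,dm\qquad\text{on}\qquad\mathcal K=\{w\in V_1:L(w)=\|w\|_*\}.$$

*There is a field $z$ with $|z|\le1$, $-\operatorname{div}z=f$ and $z\cdot\nabla u=|\nabla u|$. The boundary condition holds without relaxation: $u=0$ in case (D), and $g-[z,\nu]\in\lambda\operatorname{sign}u$ in case (R), where $\operatorname{sign}0=[-1,1]$.*

By comparison, [DOS] obtains a subsequential $BV$ limit. It is shown there to satisfy a relaxed boundary condition when $\partial\Omega\in C^1$ or $|g|\le\lambda$.

Our results also justify the passage to $p=1$ in Trudinger's equation $\partial_t(|u|^{p-2}u)=\Delta_pu$. The limit equation appears formally in [KN].

**Theorem 3.** *Let $g=0$ and $v_0\in L^1(\Omega)$. Let $v_p(t)$ be the semigroup solution of Trudinger's equation, written for $v_p=|u|^{p-2}u$, with condition (D) or (R) and $v_p(0)=v_0$. For every $T>0$, $v_p$ converges in $C([0,T];L^1(\Omega))$ to the semigroup solution of $\partial_tv=\operatorname{div}(|v|Dv/|Dv|)$ with boundary condition (c) and $v(0)=v_0$.*

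**An example.** Let $C$ be a smooth uniformly convex body that is calibrable. This means that some field $\xi$ on $C$ has $|\xi|\le1$, $-\operatorname{div}\xi=P(C)/|C|$ and normal trace $-1$, where $P$ is the perimeter. Let $(C_t)_{0\le t\le T}$ be its smooth inverse mean curvature flow, with arrival time $w$. Take $\Omega=\operatorname{int}C_T$, $f=\alpha\mathbf 1_C$ with $\alpha>0$, and (D). Then

$$v=\alpha|C|/P(C)\ \text{ on }C,\qquad v=\alpha|C|/P(C_t)\ \text{ on }\partial C_t .$$

Indeed, $P(C_t)=e^tP(C)$, and (a)–(c) hold with $z=v\xi$ in $C$ and $z=-v\nabla w/|\nabla w|$ outside $C$. So if $P(C)<\int f<P(\Omega)$, then $u_p$ blows up inside the leaf of perimeter $\int f$ and tends to zero outside it.

## 2. Tools

We use the standard theory of $BV$ functions, including traces, the coarea formula and the chain rule [AFP, Chapter 3].

Let $z\in L^\infty$ with $-\operatorname{div}z=f\in L^1$, and let $\varphi\in BV\cap L^\infty$. By [An], the distribution $(z,D\varphi)=\operatorname{div}(\varphi z)-\varphi\operatorname{div}z$ is a finite measure, $\sigma=-[z,\nu]$ is bounded, and

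$$\int_\Omega f\varphi=\int_\Omega(z,D\varphi)+\int_{\partial\Omega}\sigma\varphi.\tag{3}$$

**Lemma 4.** *Suppose also that $|z|\le|v|$, where $W=v|v|\in BV\cap L^\infty$. Let $\mu$ be a finite positive measure on $\Omega$ that vanishes on $\mathcal H^{N-1}$‑null sets. Then there is a Borel field $\tilde z$ such that*

$$|\tilde z|\le\tfrac12(|v^+|+|v^-|)\quad\mu\text{-a.e.},\qquad (z,D\varphi)=\tilde z\cdot D\varphi$$

*for all $\varphi\in BV\cap L^\infty$ with $|D\varphi|\ll\mu$. Moreover, $|\sigma|\le|v|$ a.e. on $\partial\Omega$.*

*Proof.* Extend $z$ by zero and let $z^\delta$ be its mollification with a radial kernel. Let $\tilde z$ be a weak‑$*$ limit of a sequence $z^\delta$, $\delta\to0$, in $L^\infty(\mu)$. The mollifications of $|v|$ converge $\mathcal H^{N-1}$‑a.e. to $\frac12(|v^+|+|v^-|)$, which gives the bound. The representation follows by letting $\delta\to0$ in

$$\int\eta\,z^\delta\cdot D\varphi=-\int\varphi\,z^\delta\cdot\nabla\eta-\int\varphi\eta\operatorname{div}z^\delta,\qquad\eta\in C_c^1(\Omega).$$

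For the last claim, work in a chart where $\Omega=\{x_N>\gamma(x')\}$. Put $\chi_\delta=(1-(x_N-\gamma(x'))/\delta)_+$ and let $\eta\in C^1_c$ be supported in the chart. By (3),

$$\Big|\int_{\partial\Omega}\sigma\eta\Big|\le\limsup_{\delta\to0}\int_\Omega|\eta||v||\nabla\chi_\delta|=\int_{\partial\Omega}|\eta||v|.$$

The equality holds because $|v|=|W|^{1/2}$ and $W$ approaches its trace in mean over the strips $\{0<x_N-\gamma<\delta\}$. ∎

When comparing two solutions we take $\mu=|DW_1|+|DW_2|$. For any solution, (b) and Lemma 4 give $\tilde z=|v|^*DW/|DW|$ at $|DW|$‑a.e. point. If $\theta$ is nondecreasing, Lipschitz and constant near $0$, then $\theta(v)$ is a nondecreasing Lipschitz function of $W$. The chain rule therefore yields

$$\tilde z\cdot D\theta(v)=|v|^*|D\theta(v)|.\tag{4}$$

**Lemma 5 (Stampacchia).** *Let $\mu$ be a measure of finite total mass $\bar\mu$, and let $\gamma>0$. If $\int(\varphi-k)_+d\mu\le A\,\mu(\varphi>k)^{1+\gamma}$ for all $k\ge0$, then $\varphi\le(1+1/\gamma)A\bar\mu^\gamma$ a.e.*

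*Proof.* The function $y(k)=\int(\varphi-k)_+d\mu$ satisfies $y\le A(-y')^{1+\gamma}$. While $y>0$, this gives $-(y^{\gamma/(1+\gamma)})'\ge\frac\gamma{1+\gamma}A^{-1/(1+\gamma)}$. Integrate and use $y(0)\le A\bar\mu^{1+\gamma}$. ∎

The next lemma adapts the rescaling and Gronwall argument of [HI, Theorem 2.2] so as to allow source and boundary terms. It gives both uniqueness and equicontinuity.

**Lemma 6.** *Let $X,Y$ be finite positive measures. Let $\varphi$ be a Borel function with $\varphi\le\ell$, where $\ell>0$, and put $\psi_s=(\varphi-s)_+$. Let $\delta\in(0,1)$ and $c\in[1,2]$. Suppose that for every $s\ge0$*

$$(1+\delta)\int\psi_s\,dY+R_2(s)\le\frac{(X-Y)(\{\varphi>s\})}{c}\le\int\psi_s\,dX+R_1(s),\tag{5}$$

$$\max\{R_1(s),(1+\delta)R_1(s)\}\le R_2(s)+E(s),\tag{6}$$

*where $E\ge0$ is nonincreasing. Then $\int\psi_s\,d(X+Y)\le C(\delta,\ell)E(s)$ for all $s\ge0$.*

*Proof.* Put $Y_s=\int\psi_s\,dY$ and $I(s)=\int\psi_s\,d(X-Y)$. Then $I$ is Lipschitz, $I(\ell)=0$, and $-I'(s)=(X-Y)(\{\varphi>s\})$ a.e. Comparing the outer terms of (5) and using (6), we get

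$$0\le\delta\big(Y_s+(R_1(s))_+\big)\le I(s)+E(s).\tag{7}$$

The right inequality of (5) then gives $-I'\le C_\delta(I+E)$, with $C_\delta=2(1+1/\delta)$. Since $E$ is nonincreasing, integrating from $s$ to $\ell$ yields $I(s)+E(s)\le e^{C_\delta\ell}E(s)$. Now use (7) and $\int\psi_s\,d(X+Y)=I(s)+2Y_s$. ∎

## 3. Compactness and the limit equation

We prove Theorem 1(1). For use in Section 9, we let the source $f_p$ depend on $p$, staying bounded in $L^{N,\infty}$. The corresponding constants $M_p$ are then bounded. Steps 1 and 2 need nothing more. From Step 3 on we assume that $f_p\to f$ in $L^1$ along the chosen subsequence.

**Step 1: uniform bounds.** Put $G=u_p-T_k(u_p)$ and $A_k=\{|u_p|>k\}\subset\overline\Omega$. Testing (1) with $G$ gives $\|\mathcal DG\|_{L^p(m)}^p\le M_p\|\mathcal DG\|_{L^1(m)}$. By Hölder's inequality,

$$\|\mathcal DG\|_{L^p(m)}\le M_p^{1/\varepsilon}m(A_k)^{1/p}.\tag{8}$$

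With $s=p(N-1)/(N-p)$, the Sobolev, trace and Poincaré inequalities give $\|G\|_{L^s(m)}\le C\|\mathcal DG\|_{L^p(m)}$. The constant is independent of $p\le3/2$, as one sees by applying the $W^{1,1}$ inequalities to $|G|^s$ and $|G|^p$. Hence

$$\int|G|\,dm\le CM_p^{1/\varepsilon}m(A_k)^{1+\gamma},\qquad\gamma=\frac1p-\frac1s=\frac{\varepsilon}{p(N-1)}.$$

Lemma 5 gives $\|u_p\|_\infty\le CM_p^{1/\varepsilon}/\varepsilon$. Therefore

$$\|v_p\|_\infty\le(C/\varepsilon)^\varepsilon M_p\le K,\tag{9}$$

with $K$ independent of $p$. Also, (8) with $k=0$ gives $\|z_p\|_{p'}\le M_p\,m(\overline\Omega)^{1/p'}$. So $(z_p)$ is bounded in $L^2$.

**Step 2: compactness.** Let $\theta\in C^1(\mathbb R)$ be nondecreasing and zero near $0$, and put $J_\theta(t)=\int_0^t|s|\theta'(s)\,ds$. Then $\theta(v_p)\in V_p$ and

$$\nabla\theta(v_p)=\varepsilon\,\theta'(v_p)|u_p|^{\varepsilon-1}\nabla u_p .$$

Where $|\nabla u_p|\ge|u_p|$, we have $|z_p|\ge|v_p|$. Elsewhere, $|\nabla\theta(v_p)|\le\varepsilon\theta'(v_p)|v_p|$. In both cases,

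$$|\nabla J_\theta(v_p)|=|v_p||\nabla\theta(v_p)|\le z_p\cdot\nabla\theta(v_p)+\varepsilon K^2\theta'(v_p).\tag{10}$$

If $\theta'\le1$, testing (1) with $\theta(v_p)$ gives $\int z_p\cdot\nabla\theta(v_p)\le K(\|f_p\|_1+\|g\|_1)$. Letting $\theta'\uparrow1$ on $\mathbb R\setminus\{0\}$, we find that $v_p|v_p|$ is bounded in $BV(\Omega)$.

Along a subsequence, therefore, $v_p\to v$ a.e. and in every $L^s$ with $s<\infty$, where $W=v|v|\in BV(\Omega)$. We may also assume that $z_p\rightharpoonup z$ in $L^2$.

The traces $\beta_p$ of $v_p$ need not converge to the trace of $v$. They are bounded, so we may assume that they generate a Young measure $(\pi_x)_{x\in\partial\Omega}$. This means that for continuous $F$, the functions $F(\beta_p)$ converge weakly‑$*$ to $\langle F(\beta)\rangle:=\int F\,d\pi_x$.

**Step 3: condition (a).** Clearly $-\operatorname{div}z=f$. Fix $t>0$ and test (1) with $T_k(u_p)$, where $k=t^{1/\varepsilon}$. This gives

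$$\|z_p\mathbf 1_{\{|v_p|<t\}}\|_{p'}\le(Ck)^{1/p'}\to t .$$

On any measurable $A\subset\{|v|<t\}$, these fields converge weakly in $L^1$ to $z$. Hence $\int_A|z|\le t|A|$. Since $t$ and $A$ are arbitrary, $|z|\le|v|$ a.e.

In case (R), passing to the limit in (1) with smooth test functions and using (3) gives

$$\sigma=\langle\lambda\beta-g\rangle.\tag{11}$$

**Step 4: an inequality up to the boundary.** Let $0\le\eta\in C_c^1(\mathbb R^N)$. Test (1) with $\eta\theta(v_p)$, pass to the limit, and apply (3) to $\eta\theta(v)$. This gives

$$\lim\int_\Omega\eta\,z_p\cdot\nabla\theta(v_p)=\int_\Omega\eta\,(z,D\theta(v))+\int_{\partial\Omega}\eta\,\big[\sigma\theta(v)-\langle(\lambda\beta-g)\theta(\beta)\rangle\big].$$

By the divergence theorem, the bounded measures $\mathbf 1_\Omega\nabla J_\theta(v_p)\,dx$ converge weakly‑$*$ in $\mathbb R^N$ to

$$DJ_\theta(v)|_\Omega+\big(\langle J_\theta(\beta)\rangle-J_\theta(v)\big)\nu\,\mathcal H^{N-1}|_{\partial\Omega}.$$

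Now use (10) and the lower semicontinuity of total variation. We obtain an inequality between measures on $\mathbb R^N$. Its restrictions to $\Omega$ and to $\partial\Omega$ are

$$(z,D\theta(v))\ge|DJ_\theta(v)|,\tag{12}$$

$$\sigma\theta(v)-\langle(\lambda\beta-g)\theta(\beta)\rangle\ge\big|J_\theta(v)-\langle J_\theta(\beta)\rangle\big|.\tag{13}$$

We apply these to a countable family of functions $\theta_{t,\delta}$, with $t\ne0$ and $0<\delta<|t|$ rational. The function $\theta_{t,\delta}$ vanishes near $0$, and its derivative has integral $1$ and is positive exactly on $(t-\delta,t)$. Up to additive constants, as $\delta\to0$,

$$\theta_{t,\delta}\to\mathbf 1_{[t,\infty)},\qquad J_{\theta_{t,\delta}}\to|t|\mathbf 1_{[t,\infty)}\quad\text{pointwise}.$$

**Step 5: condition (b).** Apply Lemma 4 with $\mu=|DW|$, and put $n=DW/|DW|$.

Off the jump set, (12) and the chain rule give $\tilde z\cdot n\ge|v^\pm|$ at $|DW|$‑a.e. point where $v^\pm\ne0$. Where $v^\pm=0$, we have $\tilde z=0$.

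At a.e. jump point, label the sides so that $v^-<v^+$. Then (12) gives $\tilde z\cdot n\ge|t|$ for all nonzero rational $t\in(v^-,v^+)$.

So at $|DW|$‑a.e. point,

$$\max(|v^+|,|v^-|)\le\tilde z\cdot n\le\tfrac12(|v^+|+|v^-|).$$

This is (b).

**Step 6: condition (c).** Recall that $|\sigma|\le|v|$ on $\partial\Omega$.

In case (D), $\beta=0$. If $v>0$, then (13) gives $\sigma\ge t$ for all rational $t\in(0,v)$, so $\sigma=v$. The case $v<0$ is symmetric, and $v=0$ forces $\sigma=0$.

In case (R), by (11) the left side of (13) equals $\langle(\lambda\beta-g)(\theta(v)-\theta(\beta))\rangle$. Hence for a.e. $x$ and all nonzero rational $t<v(x)$,

$$\langle(\lambda\beta-g)\mathbf 1_{\{\beta<t\}}\rangle\ge|t|\,\pi_x(\beta<t).$$

Suppose that $b:=\min\operatorname{supp}\pi_x<v$, and take $t\in(b,v)$. Since $\lambda\ge0$, the conditional mean of $\lambda\beta-g$ on $\{\beta<t\}$ is at most $\lambda t-g$. It is also at most the full mean $\sigma$. Thus

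$$|t|\le\sigma\le|v|,\qquad|t|\le\lambda t-g.$$

Letting $t\to v$ gives $\sigma=|v|\le\lambda v-g$. Letting $t\to b$ gives $|b|\le|v|$.

Symmetrically, if $b':=\max\operatorname{supp}\pi_x>v$, then $\sigma=-|v|\ge\lambda v-g$ and $|b'|\le|v|$. If neither case occurs, then $\pi_x$ is the Dirac mass at $v$, and $\sigma=\lambda v-g$.

In every case $\sigma=T_{|v|}(\lambda v-g)$ and $|\langle\beta\rangle|\le|v|$. By (11), $|g|\le(1+\lambda)|v|$.

**Step 7: the norm.** Let $f_p=f$. By (9), $\|v\|_\infty\le M$. Conversely, (3) and (11) give, for $\varphi\in V_1$,

$$L(\varphi)=\int_\Omega z\cdot\nabla\varphi+\int_{\partial\Omega}\lambda\langle\beta\rangle\varphi\le\|v\|_\infty\|\varphi\|_*.\tag{14}$$

Hence $\|v\|_\infty=M$. ∎

## 4. Comparison and generic uniqueness

**Proposition 7.** *If $v_i$ solves the limit problem with data $(f_i,g)$ for $i=1,2$, then*

$$\int_{\{v_1>v_2\}}(f_1-f_2)\,dx\ge0 .$$

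*Proof.* We first show that $\sigma_1\ge\sigma_2$ on $\partial\Omega\cap\{v_1>v_2\}$. This is clear in case (D). In case (R), condition (c) gives

$$\sigma=\min(v,\lambda v-g)\ \text{ if }v\ge0,\qquad\sigma=\max(v,\lambda v-g)\ \text{ if }v\le0.\tag{15}$$

Both expressions are nondecreasing in $v$, so only the case $v_1>0>v_2$ remains. There $|g|\le(1+\lambda)\min(v_1,-v_2)$. It follows that each of $v_1$ and $\lambda v_1-g$ is at least each of $v_2$ and $\lambda v_2-g$.

Now fix $\tau>0$ and put

$$y_i=v_i-T_\tau(v_i),\qquad y=y_1-y_2,\qquad\rho_i=\max(|v_i|^*,\tau)=|y_i^\pm|+\tau .$$

Then $|\tilde z_i|\le\rho_i$, and (4) gives $\tilde z_i\cdot Dy_i=\rho_i|Dy_i|$. Therefore

$$(\tilde z_1-\tilde z_2)\cdot Dy\ge(\rho_1-\rho_2)(|Dy_1|-|Dy_2|)\ge-|\rho_1-\rho_2|\,|Dy|.$$

With $n=Dy/|Dy|$, this says that at $|Dy|$‑a.e. point

$$(\tilde z_1-\tilde z_2)\cdot n\ge-|\rho_1-\rho_2|\ge-\min(|y^+|,|y^-|).\tag{16}$$

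Let $\varphi_\delta=\min(y_+,\delta)$, so that $D\varphi_\delta=n|D\varphi_\delta|$. We claim that $(\tilde z_1-\tilde z_2)\cdot n\ge-\delta$ at $|D\varphi_\delta|$‑a.e. point.

If one of $y^\pm$ lies in $[0,\delta]$, or if $\rho_1=\rho_2$, the claim follows from (16). Almost every remaining point is a jump point with $y^-<0<y^+$, where $n$ points to the $+$ side. Suppose that $\rho_1>\rho_2$ there. Then $y_1^\pm$ has the sign of $y^\pm$, so $y_1$ jumps upward in the direction $n$. Hence $\tilde z_1=\rho_1n$ and $(\tilde z_1-\tilde z_2)\cdot n\ge\rho_1-\rho_2>0$. If instead $\rho_2>\rho_1$, then in the same way $\tilde z_2=-\rho_2n$, and the product is again positive. This proves the claim.

By (3) and the boundary inequality,

$$\frac1\delta\int_\Omega(f_1-f_2)\varphi_\delta\ge-|D\varphi_\delta|(\Omega)=-\int_0^\delta P(\{y>s\};\Omega)\,ds.$$

The right side tends to $0$ with $\delta$, so $\int_{\{y>0\}}(f_1-f_2)\ge0$. Finally, $\{y>0\}$ increases to $\{v_1>v_2\}$ as $\tau\downarrow0$. ∎

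*Proof of Theorem 1(3).* Let $S_t$ be the set of solutions with data $(f+tf_0,g)$. It is nonempty by part 1. If $s<t$, $v\in S_s$ and $w\in S_t$, then Proposition 7 gives $v\le w$.

Fix a ball $B\subset\Omega$. The open intervals $\big(\inf_{S_t}\int_Bv,\ \sup_{S_t}\int_Bv\big)$ are pairwise disjoint, so only countably many are nonempty. Apply this to all balls with rational centre and radius. For $t$ outside a countable set, all elements of $S_t$ have the same integral over each such ball, and so they coincide. ∎

## 5. Uniqueness for nonnegative data

Let $f,g\ge0$.

**Every solution is nonnegative.** Let $\tau>0$ and $\varphi=\min(v+\tau,0)$. By (3) and (4),

$$0\ge\int_\Omega f\varphi\ge\tau|D\varphi|(\Omega)+\int_{\partial\Omega}\sigma\varphi.$$

Where $\varphi<0$, we have $\sigma\le-\tau\min(1,\lambda)$ in case (R), by (15), and $\sigma\le-\tau$ in case (D). Both terms on the right are therefore nonnegative, and so both vanish. Hence $\varphi$ is constant and equal to $0$. Thus $v\ge0$, and by (b) it has no jumps.

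**Two solutions coincide.** Let $v_1,v_2$ be solutions. Fix $\tau,\delta\in(0,1)$ and put $\kappa=1+\delta$. Using precise representatives, define

$$y_i=\max(v_i,\tau),\qquad a_i=\log y_i,\qquad\xi_i=\tilde z_i/y_i.$$

Then $a_i\in BV\cap L^\infty$ has no jump part, $|\xi_i|\le1$, and $\xi_i\cdot Da_i=|Da_i|$ by (4). Choose $A\ge\sup a_2$ and set

$$b=\frac{a_2+\delta A}{\kappa}+\log\kappa,\qquad\varphi=a_1-b,\qquad X=|Da_1|,\qquad Y=|Db|=\frac{|Da_2|}\kappa .$$

On $\{\varphi>0\}$, both in $\Omega$ and on $\partial\Omega$, we have $v_1=y_1>\kappa y_2$.

For $s\ge0$ let $\psi_s=(\varphi-s)_+$. Applying (3) to $\psi_se^{-a_i}$ gives

$$\int_\Omega\xi_i\cdot D\psi_s=\int_\Omega\psi_s|Da_i|+R_i(s),\qquad R_i(s):=\int_\Omega\frac f{y_i}\psi_s-\int_{\partial\Omega}\frac{\sigma_i}{y_i}\psi_s .$$

Since $D\psi_s=\mathbf 1_{\{\varphi>s\}}(Da_1-Db)$, we also have

$$\xi_2\cdot D\psi_s\le\mathbf 1_{\{\varphi>s\}}(X-Y)\le\xi_1\cdot D\psi_s .$$

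These two facts give (5) with $c=1$.

We check (6), with $E=0$, pointwise on $\{\varphi>0\}$. In $\Omega$ we have $f/y_2\ge\kappa f/y_1\ge f/y_1$. On $\partial\Omega$, put $r(y)=\max(-1,g/y-\lambda)$ in case (R) and $r\equiv-1$ in case (D). By (c) and (15),

$$-\sigma_1/y_1=r(y_1),\qquad-\sigma_2/y_2\ge r(y_2)\ge r(y_1).$$

Moreover $r(y_2)\ge\kappa r(y_1)$. This is immediate if $r(y_1)\le0$. Otherwise it follows from $\kappa(g/y_1-\lambda)\le g/y_2-\lambda$.

Lemma 6 now gives $(X+Y)(\{\varphi>0\})=0$. So $D\varphi_+=0$, and $\varphi_+$ is constant.

Suppose this constant is positive. Then $v_1>v_2$ a.e. on $\partial\Omega$. Hence $\sigma_1\ge\sigma_2$, with strict inequality on $\{\lambda>0\}$ in case (R) and everywhere in case (D). This contradicts $\int_{\partial\Omega}\sigma_1=\int_\Omega f=\int_{\partial\Omega}\sigma_2$.

Thus $a_1\le b$. Letting $\delta\to0$ and then $\tau\to0$ gives $v_1\le v_2$. By symmetry, $v_1=v_2$. ∎

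## 6. Locally uniform convergence

To finish Theorem 1(2), we show that $(v_p)$ is locally equicontinuous when $f,g\ge0$ and $f\in L^q_{\rm loc}$, with $N<q<\infty$. We use the Euclidean case of [KN, Theorem 1.1]: if $h>0$ is $p$‑harmonic in $B_r$ and $1<p\le3/2$, then

$$|\nabla(\varepsilon\log h)|\le C_N/r\quad\text{in }B_{r/2}.\tag{17}$$

Testing (1) with the negative part of $u_p$ shows that $u_p\ge0$. Fix $\Omega'\Subset\Omega$, a ball $B=B_r(x)\subset\Omega'$, and $\tau,\delta\in(0,1)$. Put $\bar u=u_p+\tau^{1/\varepsilon}$. Let $h$ be $p$‑harmonic in $B$ with $h-\bar u\in W^{1,p}_0(B)$. By comparison, $\tau^{1/\varepsilon}\le h\le\bar u$. With $K$ as in (9), set

$$a=\varepsilon\log\bar u,\qquad a_0=\varepsilon\log h,\qquad A=\log(K+1),\qquad\ell=A-\log\tau,\qquad b=\frac{a_0+\delta A}{1+\delta}.$$

Since $\varepsilon\le1$, we have $v_p\le e^a\le v_p+\tau$. Hence $\log\tau\le a_0\le a\le A$ and $0\le b-a_0\le\delta\ell$. A direct computation gives, weakly against bounded test functions in $W^{1,p}_0(B)$,

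$$-\Delta_pa=|\nabla a|^p+\varepsilon^\varepsilon e^{-a}f,\qquad-\Delta_pb=(1+\delta)|\nabla b|^p.$$

Let $\varphi=a-b\le\ell$. For $s\ge0$, the function $\psi_s=(\varphi-s)_+$ is an admissible test function, because $0\le\psi_s\le a-a_0\in W_0^{1,p}(B)$. By convexity,

$$|\nabla b|^{p-2}\nabla b\cdot\nabla\varphi\le\frac{|\nabla a|^p-|\nabla b|^p}{p}\le|\nabla a|^{p-2}\nabla a\cdot\nabla\varphi .$$

So Lemma 6 applies with

$$X=|\nabla a|^pdx,\quad Y=|\nabla b|^pdx,\quad c=p,\quad R_1=\tau^{-1}\!\int_B f\psi_s,\quad R_2=0,\quad E=2R_1.$$

Below, $C$ may depend on $\tau,\delta,\Omega'$ and the data, but not on $p$ or $B$. Put $k=2N/(N-1)$. The $W^{1,1}_0$ Sobolev inequality for $\psi_s^2$, the bound $t\le t^p+1$ and Lemma 6 give

$$\|\psi_s\|_k^2\le C\int_B\psi_s\big(|\nabla a|^p+|\nabla b|^p+2\big)\le C\int_B(f+1)\psi_s\le C\|\psi_s\|_k\,|\{\varphi>s\}|^{1-\frac1q-\frac1k}.$$

By Hölder's inequality, $\int_B\psi_s\le C|\{\varphi>s\}|^{1+\frac1N-\frac1q}$. Lemma 5 yields $\varphi\le Cr^{1-N/q}$, and so

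$$0\le a-a_0\le Cr^{1-N/q}+\delta\ell.$$

Combining this with (17),

$$\operatorname*{osc}_{B_{\delta r/2}(x)}v_p\le\tau+(K+1)\big(Cr^{1-N/q}+\delta(\ell+C_N)\big).$$

Choose first $\tau$, then $\delta$, then $r$ small. The right side becomes as small as we like, uniformly in $p$. The Arzelà–Ascoli theorem and Section 5 complete the proof of Theorem 1(2). ∎

## 7. A smooth source for which convergence fails

We prove Theorem 1(4). For $Z\in C_c^\infty(0,1)$, let $f=\operatorname{div}(Z(|x|)\,x/|x|)$. With $q=1/\varepsilon$, the solution in $B_1$ is

$$u_p(x)=\int_{|x|}^1|Z|^q\operatorname{sgn}Z\,dr .$$

It vanishes near $\partial B_1$, so it satisfies both (D) and (R) with $g=0$.

Choose $\zeta\in C_c^\infty(\frac14,\frac12)$ with $0\le\zeta\le1$, positive and strictly increasing on an interval $[r_1,r_*]$, with $\zeta(r_*)=1$. Take $r_k\uparrow r_*$ strictly increasing, put $m_k=\zeta(r_k)$, and pick nonzero $\eta_k\ge0$ in $C_c^\infty(r_k,r_{k+1})$. Define

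$$\tilde\zeta=\zeta+\sum_{k\ge1}(-1)^kc_k\eta_k,\qquad Z(r)=2\tilde\zeta(r)-2\zeta(r-\tfrac14).$$

We take $c_k>0$ so small that $\|c_k\eta_k\|_{C^k}\le2^{-k}$ and $m_k<\tilde\zeta<m_{k+1}$ on $(r_k,r_{k+1})$. Then $Z$ is smooth, and on $B_{1/4}$

$$u_p=2^q\sum_kd_k(q),\qquad d_k(q)=\int_{r_k}^{r_{k+1}}(\tilde\zeta^q-\zeta^q)\,dr .$$

The term $d_k(q)$ has sign $(-1)^k$, and $|d_k(q)|/m_k^q\to\infty$ as $q\to\infty$. Also $\sum_{j<k}|d_j(q)|\le m_k^q$.

Now choose the parameters inductively. Once $c_k$ is fixed, pick $q_k\ge k+1$ with $|d_k(q_k)|\ge3m_k^{q_k}$. Then require every later $c_j$ to be so small that $|d_j(q_k)|\le2^{-j}m_k^{q_k}$. This imposes finitely many conditions on each $c_j$. For $p_k=1+1/q_k$ we obtain

$$(-1)^ku_{p_k}\ge(2m_k)^{q_k}\to\infty\quad\text{on }B_{1/4}.$$

In particular, $v_p$ does not converge either. ∎

## 8. The threshold: proof of Theorem 2

Selection by an entropy was found for the limit $p\to\infty$ by Bouchitté–Buttazzo–De Pascale [BBD]. Here we put

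$$\Phi_p(t)=t\,\frac{t^\varepsilon-1}{\varepsilon}-t+1\ge\Phi(t)\ge0,\qquad
\mathcal F_p(w)=p'\big(\|w\|_*-L(w)\big)+\int\Phi_p(|\mathcal Dw|)\,dm .$$

Both terms of $\mathcal F_p$ are nonnegative, because $M\le1$. Moreover

$$\mathcal F_p(w)=p'\Big(\frac1p\int|\mathcal Dw|^p\,dm-L(w)\Big)+m(\overline\Omega),$$

so $u_p$ minimizes $\mathcal F_p$ on $V_p$.

**Upper bound.** Let $w\in\mathcal K$ with $\mathcal E(w)<\infty$. Extend $w$ to a compactly supported function on $\mathbb R^N$, by zero in case (D) and by local reflections in case (R). Then $G=|w|+|\nabla w|\in L\log L$.

Lipschitz truncation (see [DMS] for the version preserving zero boundary values) gives functions $w_T\in V_1$ with

$$|w_T|+|\nabla w_T|\le CT,\qquad|\{w_T\ne w\}|\le\frac CT\int_{\{G>T/2\}}G.$$

Hence $\|w_T-w\|_{W^{1,1}}\le C\int_{\{G>T/2\}}G=o(1/\log T)$ as $T\to\infty$. Fix $\delta>0$ and take $T=e^{\delta/\varepsilon}$. Then the first term of $\mathcal F_p(w_T)$ tends to $0$.

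For the second term, put $\Lambda(s)=s(\log s)_+$, $t=|\mathcal Dw|$ and $t_T=|\mathcal Dw_T|$. Since $t_T\le CT$,

$$\Lambda(t_T)\le\Lambda(t)+(1+\log CT)|t_T-t|,\qquad\Phi_p(t_T)\le\Phi(t_T)+\big((CT)^\varepsilon-1\big)\Lambda(t_T)+C\varepsilon .$$

The function $\Phi-\Lambda$ is continuous with linear growth, and $t_T\to t$ in $L^1(m)$. Therefore

$$\limsup_{p\to1}\mathcal F_p(w_T)\le\mathcal E(w)+(e^\delta-1)\int\Lambda(t)\,dm.$$

Letting $\delta\to0$ gives

$$\limsup_{p\to1}\mathcal F_p(u_p)\le\inf_{\mathcal K}\mathcal E\le\mathcal E(0)<\infty.\tag{18}$$

**Compactness.** By (18), the functions $t_p=|\mathcal Du_p|$ are equi‑integrable as $p\to1$, and $\|u_p\|_*-L(u_p)\to0$. Along a subsequence, $u_p\rightharpoonup u$ in $V_1$ and $t_p\rightharpoonup t\ge|\mathcal Du|$ in $L^1(m)$. Since $\int t\,dm=L(u)\le\|u\|_*$, we get $t=|\mathcal Du|$ and $u\in\mathcal K$. By convexity of $\Phi$ and (18), $u$ minimizes $\mathcal E$ on $\mathcal K$, and $\int\Phi(t_p)\,dm\to\int\Phi(t)\,dm$.

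**Strong convergence.** Since $\Phi''(s)=1/s$,

$$\frac{(t_p-t)^2}{4(t_p+t)}\le\Phi(t_p)+\Phi(t)-2\Phi\Big(\frac{t_p+t}2\Big).$$

By weak lower semicontinuity, the integral of the right side tends to $0$. The Cauchy–Schwarz inequality then gives $t_p\to t$ in $L^1(m)$.

Write $\mathcal Du=te$ with $|e|=1$. Then

$$|\mathcal Du_p-t_pe|^2=2t_p(t_p-e\cdot\mathcal Du_p),\qquad\int(t_p-e\cdot\mathcal Du_p)\,dm\to0 .$$

A second use of Cauchy–Schwarz gives $\mathcal Du_p\to\mathcal Du$ in $L^1(m)$.

**Uniqueness.** Let $u,w\in\mathcal K$. Then $\|u+w\|_*\ge L(u+w)=\|u\|_*+\|w\|_*$. So $(u+w)/2\in\mathcal K$ and $|\mathcal Du+\mathcal Dw|=|\mathcal Du|+|\mathcal Dw|$ a.e. If both are minimizers, strict convexity of $\Phi$ gives $|\mathcal Du|=|\mathcal Dw|$. Hence $\mathcal Du=\mathcal Dw$ and $u=w$. So the whole family converges.

**The equation.** Take $z$ and $\langle\beta\rangle$ from Section 3. Both have modulus at most $M\le1$. Put $\varphi=u$ in (14). Since $L(u)=\|u\|_*$, we obtain $z\cdot\nabla u=|\nabla u|$ and $\lambda\langle\beta\rangle u=\lambda|u|$. Together with (11), this gives the boundary condition. ∎

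## 9. The evolution equation: proof of Theorem 3

Let $g=0$. Define operators in $L^1(\Omega)$ by their graphs:

$$\mathcal A_p=\{(v_p,f):f\in L^\infty,\ u_p\text{ solves (1)}\},$$

$$\mathcal A=\{(v,f):f\in L^\infty,\ v\text{ solves the limit problem}\}.$$

The semigroups in Theorem 3 are those generated by the closures of these operators. We use the Brezis–Pazy theorem [BP]: if the resolvents of densely defined $m$‑accretive operators converge pointwise to those of another such operator, then the semigroups converge pointwise, uniformly on bounded time intervals.

Let $F\in L^\infty$ and $\alpha>0$. Convex minimization gives a unique $u_p\in V_p$ solving $v_p-\alpha\Delta_pu_p=F$ with the boundary condition. Testing with monotone functions of $u_p$ gives $\|v_p\|_s\le\|F\|_s$ for $1\le s\le\infty$. Testing the difference of two equations with approximations of $\operatorname{sgn}(u_p-\hat u_p)$ shows that $F\mapsto v_p$ is an $L^1$ contraction. So $\overline{\mathcal A_p}$ is $m$‑accretive.

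Apply Section 3 with $f_p=(F-v_p)/\alpha$. Steps 1 and 2 give subsequential convergence of $v_p$, and hence of $f_p$. Every limit $v$ therefore satisfies $F\in v+\alpha\mathcal Av$. If $F_i\in v_i+\alpha\mathcal Av_i$ for $i=1,2$, then Proposition 7 gives

$$\int_\Omega(v_1-v_2)_+\le\int_\Omega(F_1-F_2)_+ .$$

Thus $v$ is unique and $\overline{\mathcal A}$ is $m$‑accretive. The resolvents converge on $L^\infty$, and by contractivity on all of $L^1$.

It remains to check that the domains are dense. Let $v^\alpha=(I+\alpha\mathcal A)^{-1}F$. Then $v^\alpha-F=\alpha\operatorname{div}z^\alpha$ with $|z^\alpha|\le\|F\|_\infty$. So $v^\alpha\to F$ in distributions as $\alpha\to0$. Since $\|v^\alpha\|_2\le\|F\|_2$, the convergence is strong in $L^2$. The same argument works for $\mathcal A_p$ with $p$ fixed, because the energy bound $\alpha\|z_p\|_{p'}^{p'}\le C$ gives $\alpha z_p\to0$. The Brezis–Pazy theorem now applies. ∎
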